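\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\C{\mathbb{C}} \def\Z{\mathbb{Z}} \def\Q{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Approximation measures for the values of Ramanujan's functions at algebraic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small \emph{2020 Mathematics Subject Classification}: Primary 11J82; Secondary 11J91; 11F11.}

\bigskip

\noindent{\small {\bf Abstract.} Let $P$, $Q$, $R$ be Ramanujan's Eisenstein series and let $q$ be algebraic with $0<|q|<1$. The numbers $P(q)$, $Q(q)$, $R(q)$ are algebraically independent by Nesterenko's theorem, but the known measures are weaker than any fixed power of the height. We show that two coprime integer polynomials of degree at most $D$ and height at most $H$ cannot both be smaller than $H^{-cD^{53}}$ at this point. This follows from a measure of approximation by algebraic points whose exponent is linear in the logarithmic height. As a first consequence, the values at $q$ of two algebraically independent quasimodular forms with algebraic coefficients have a finite exponent of simultaneous rational approximation. As a second one, if $q$ is not real but has a real power, then none of $E_{2k}(q)$, $\Delta(q)$ and $\sum q^{n^2}$ is a $U$-number in Mahler's classification.}

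\section{Introduction}

A transcendental number $\xi$ is a \emph{$U$-number} in the sense of Mahler if there is a degree $D$ such that, for every $w>0$, the inequality $|W(\xi)|<H(W)^{-w}$ has infinitely many solutions $W\in\Z[Y]$ of degree at most $D$. Here $H(W)$ is the height of $W$, the largest modulus of its coefficients. The case $D=1$ gives the Liouville numbers (see \cite{Bg}). To rule out such behaviour, one needs lower bounds that are polynomial in the height. These are available for $E$-functions: \emph{their values at algebraic points are not Liouville numbers} \cite{FR}, \emph{and not even $U$-numbers} \cite{AF}. Likewise \emph{$\Gamma(1/4)$ and $\Gamma(1/3)$ are not Liouville numbers} \cite{Br}.

\medskip
This article deals with the same problem for Ramanujan's functions
$$P(z)=1-24\sum_{k\geq1}\frac{kz^k}{1-z^k},\quad Q(z)=1+240\sum_{k\geq1}\frac{k^3z^k}{1-z^k},\quad R(z)=1-504\sum_{k\geq1}\frac{k^5z^k}{1-z^k}\cdot$$
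Let $q$ be algebraic with $0<|q|<1$, and let $\K_q$ be the algebraic closure in $\C$ of $\Q(P(q),Q(q),R(q))$. This field contains the values at $q$ of the Eisenstein series $E_{2k}$, of the discriminant $\Delta$, of the modular invariant $J$ and of $\theta(z)=\sum_{n\in\Z}z^{n^2}$. Nesterenko \cite{Ne1} proved that \emph{$P(q)$, $Q(q)$ and $R(q)$ are algebraically independent}. Quantitative forms are due to Nesterenko \cite{Ne2} and Philippon \cite{Ph}; see also Barr\'e \cite{Ba} and Grinspan \cite{Gr}. For polynomials of fixed degree and height at most $H$, the lower bound of \cite{Ne2} has the shape
$$H^{-c(\log\log H)^9}.$$
Because of the unbounded factor in the exponent, it does not even exclude that $P(q)$, $Q(q)$, $R(q)$ admit rational approximations of arbitrarily high order with a common denominator. When $1/q$ is an integer, explicit rational approximations give finite irrationality exponents for some particular values, such as $\theta(q)$ \cite{Bu} and $P(q)$ \cite{Zu}. These constructions do not apply to a general algebraic $q$.

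\medskip
Our main result gives bounds that are polynomial in the height, for every algebraic $q$. We write $h(\cdot)$ for the absolute logarithmic Weil height.

\begin{theo}\label{main}
Let $q$ be algebraic with $0<|q|<1$, and let $\xi=(\xi_1,\xi_2,\xi_3)$ be a transcendence basis of $\K_q$, for instance $(P(q),Q(q),R(q))$. There is a constant $c>0$, depending only on $q$ and $\xi$, with the following properties.

\smallskip
\noindent i) If $\alpha_1,\alpha_2,\alpha_3$ lie in a number field of degree at most $d$ and satisfy $h(\alpha_i)\leq h$, then
\begin{equation}\label{points}
\max_{1\leq i\leq3}|\xi_i-\alpha_i|\geq\exp\left(-c\,d^{3/2}\bigl(h+\sqrt d\,\bigr)\right).
\end{equation}
ii) If $A,B\in\Z[X_1,X_2,X_3]$ are non-zero, have no non-constant common factor, and have degree at most $D\geq1$ and height at most $H\geq3$, then
\begin{equation}\label{curves}
\max\bigl(|A(\xi)|,|B(\xi)|\bigr)\geq H^{-cD^{53}}.
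\end{equation}
\end{theo}

No attempt has been made to optimize the exponent $53$. The case $D=1$ already gives the following statement, which applies for example to $(Q(q),R(q))$. Quasimodular forms are taken on any of the groups $\Gamma_1(N)$, and are viewed as power series.

\begin{coro}\label{pairs}
Let $q$ be algebraic with $0<|q|<1$, and let $f$, $g$ be algebraically independent quasimodular forms with algebraic coefficients. There is $\mu>0$ such that, for all integers $a$, $b$ and $m\geq2$,
$$\max\left(\left|f(q)-\frac am\right|,\left|g(q)-\frac bm\right|\right)\geq m^{-\mu}.$$
\end{coro}

At suitable non-real points, complex conjugation turns one small polynomial value into two. We then obtain a result on Mahler's classification.

\begin{coro}\label{notU}
Let $q=\zeta r$, where $r$ is algebraic with $0<r<1$ and $\zeta\neq\pm1$ is a root of unity. Let $F$ be a quasimodular form of positive weight with rational coefficients, two consecutive ones being non-zero. There is $c>0$ such that
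$$|W(F(q))|\geq H^{-cD^{53}}$$
for every non-zero $W\in\Z[Y]$ of degree at most $D$ and height at most $H\geq3$. In particular $F(q)$ is not a $U$-number.
\end{coro}

We now outline the proof of Theorem~\ref{main}. Part ii) is deduced from part i) by means of the following theorem of Diaz \cite{Di} (see also \cite[Chapter~8]{Bg}).

\begin{prop}\label{diaz}
Let $x\in\C$, let $m\geq50$ be an integer, and let $\mathcal L$ be a real number with $\mathcal L\geq\max(m,100\log(4+|x|))$. There is an algebraic number $\gamma$ of degree $\delta\leq m$ such that $\delta h(\gamma)\leq\mathcal L$ and
$$|x-\gamma|\leq\exp\bigl(-0.006\,(m\delta h(\gamma)+\delta\mathcal L)\bigr).$$
\end{prop}

For part i), the essential case is that of $\omega=(P(q),Q(q),R(q))$. We study the bilateral series
$$\sum_{m\in\Z}(-1)^mq^{m(m+1)/2+(a+b)m}(6m+3+6a)^i(6m+3+6b)^j,$$
where $a$, $b$ are at most of the order of a parameter $n$, and $i$, $j$ are bounded by a parameter $T$. After normalization, these series are the values at $\omega$ of polynomials with coefficients in $\Z[1/q]$. Their degree is at most $T$, \emph{however large $n$ is}. We arrange them in a matrix $M(X)$ with $N=nT$ columns, and we show that it has rank $N$ at every point of $\C^3$. If $\alpha$ is as in i) and $n^2\geq Th$, then some minor $\mathcal D$ of $M(\alpha)$ of order $N$ satisfies
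$$\frac{\log|\mathcal D|}{Nn^2}\geq-c_1d.$$
On the other hand, the series converge so fast that $M(\omega)$ is very near a matrix of rank at most $N/2$. If $\alpha$ is within $|q|^{N^2/100}$ of $\omega$, this gives
$$\frac{\log|\mathcal D|}{Nn^2}\leq c_3-\frac{T^2}{400}\log|1/q|.$$
The two estimates are incompatible when $T$ is a large multiple of $\sqrt d$, and \eqref{points} follows. No factor $\log h$ appears, because $T$ does not depend on $h$.

\begin{rem}
The use of functions on the Tate curve $\C^*/q^{\Z}$ to study values of Eisenstein series goes back to Bertrand \cite{Be}. Our upper bound for $\mathcal D$ follows the principle of Laurent's interpolation determinants \cite{La}, and Hankel determinants of one-sided theta series were used by B\'ezivin \cite{Bz}. The proof of Lemma~\ref{rank} is modelled on that of Shidlovsky's lemma. The passage from algebraic points to polynomials is in the spirit of Roy and Waldschmidt \cite{RW} and of \cite{Br}.
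\end{rem}

Section~2 fixes the notation and recalls two facts on heights. The matrix $M(X)$ is constructed in section~3. In section~4 we determine its rank and bound one of its minors from below. Section~5 contains the upper bound and the proof of Theorem~\ref{main}. In section~6 we prove the corollaries and describe the cases that remain open.

\section{Notations}

The algebraic number $q$ is fixed. We put $\la=\log|1/q|$, $\omega=(P(q),Q(q),R(q))$ and $(q)_\infty=\prod_{k\geq1}(1-q^k)$. The positive constants $c_1,\dots,c_4$, $T_0$ and $T_1$ depend only on $q$. We write $X=(X_1,X_2,X_3)$, and $\|\cdot\|$ is the maximum norm on $\C^3$. The \emph{length} $L(F)$ of a polynomial is the sum of the moduli of its coefficients.

\medskip
We use \emph{Liouville's inequality} in the following form (see \cite[Proposition~3.14]{Wa}). Let $F\in\Z[Y_1,\dots,Y_k]$ have degree at most $N_i$ in $Y_i$, and let $\gamma_1,\dots,\gamma_k$ lie in a number field of degree $\delta$. If $F(\gamma)\neq0$, then
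\begin{equation}\label{liouville}
\log|F(\gamma)|\geq-\delta\Bigl(\log L(F)+\sum_{i=1}^kN_ih(\gamma_i)\Bigr).
\end{equation}

We also need a standard estimate for roots. Let $F\in\Z[Y_1,\dots,Y_k,Y]$ have total degree at most $D$, and let $\gamma$ be an algebraic point such that $F(\gamma,Y)$ has degree $l\geq1$ and leading coefficient $a$. For any $y\in\C$, the root $\beta$ of $F(\gamma,Y)$ nearest to $y$ has degree at most $l$ over $\Q(\gamma)$, and
\begin{equation}\label{root}
|y-\beta|\leq\left|\frac{F(\gamma,y)}{a}\right|^{1/l},\qquad h(\beta)\leq D\sum_{i=1}^kh(\gamma_i)+\log(2L(F)).
\end{equation}
The first inequality comes from factoring $F(\gamma,Y)$. The second comes from Cauchy's bound for the roots at each place, together with the product formula.

\medskip
Finally, $T$ and $n$ always denote integers with $4\mid T$ and $n\geq T\geq4$, and we set $N=nT$.

\section{A bilateral theta series}

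For $f\in\C[Y]$, put
\begin{equation}\label{S}
S(f):=\frac{1}{6(q)_\infty^3}\sum_{m\in\Z}(-1)^mq^{m(m+1)/2}f(6m+3).
\end{equation}
The reflection $m\mapsto-1-m$ preserves $m(m+1)/2$ and changes the signs of $(-1)^m$ and of $6m+3$. Hence $S(Y^k)=0$ for even $k$. Jacobi's identity $(q)_\infty^3=\sum_{m\geq0}(-1)^m(2m+1)q^{m(m+1)/2}$ gives $S(Y)=1$.

\subsection{Some auxiliary polynomials}

Ramanujan observed that the odd moments $S(Y^k)$ are polynomials in $P(q)$, $Q(q)$, $R(q)$ (see \cite{BY}). We recall the argument, since we need bounds. Consider the derivation
$$\mathfrak D:=6(X_1^2-X_2)\frac{\partial}{\partial X_1}+24(X_1X_2-X_3)\frac{\partial}{\partial X_2}+36(X_1X_3-X_2^2)\frac{\partial}{\partial X_3},$$
and define $U_k\in\Z[X]$ by
\begin{equation}\label{Uk}
U_0=0,\qquad U_1=1,\qquad U_{k+2}=9X_1U_k+\mathfrak DU_k.
\end{equation}

\begin{lem}\label{moments}
For all $k\geq0$ we have $S(Y^k)=U_k(\omega)$. If $k$ is even, then $U_k=0$. If $k$ is odd, then $\deg U_k\leq(k-1)/2$ and $L(U_k)\leq(6k)^k$.
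\end{lem}

\begin{proof}
Let $q$ vary in the unit disc for a moment. Ramanujan's differential equations
$$q\frac{dP}{dq}=\frac{P^2-Q}{12},\qquad q\frac{dQ}{dq}=\frac{PQ-R}{3},\qquad q\frac{dR}{dq}=\frac{PR-Q^2}{2}$$
say that $72\,q\,d/dq$ acts as $\mathfrak D$ on polynomials in $P$, $Q$, $R$. We also have
$$72\cdot\frac{m(m+1)}{2}=(6m+3)^2-9,\qquad 72\,q\frac{d}{dq}\log(q)_\infty^3=9(P-1).$$
Differentiating \eqref{S} therefore gives
$$72\,q\frac{d}{dq}S(Y^k)=S(Y^{k+2})-9P\,S(Y^k),$$
and the first assertion follows by induction. The vanishing for even $k$ and the bound on the degree are clear from \eqref{Uk}. Since $L(\mathfrak DF)\leq72\deg(F)L(F)$, we get $L(U_{k+2})\leq(9+36(k-1))L(U_k)\leq36k\,L(U_k)$ for odd $k$, which gives the bound on the length.
\end{proof}

\subsection{A matrix with entries in $\Z[1/q][X]$}

Let $\Lambda:\C[Y]\to\C[X]$ be the linear map with $\Lambda(Y^k)=U_k$, so that $S(f)=\Lambda(f)(\omega)$. We define a matrix $M(X)$ with rows indexed by $(a,i)$ and columns indexed by $(b,j)$, where
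$$0\leq a<2n,\quad 0\leq i\leq T,\qquad 0\leq b<n,\quad0\leq j<T.$$
It has $N$ columns, and its entries are
\begin{equation}\label{M}
M_{a,i;b,j}(X):=q^{-ab}\,\Lambda\bigl((Y-6b)^i(Y-6a)^j\bigr).
\end{equation}

\begin{lem}\label{size}
The polynomial $q^{ab}M_{a,i;b,j}(X)$ has integer coefficients, degree at most $T$ and length at most $e^{12n^2}$.
\end{lem}

\begin{proof}
The polynomial $(Y-6b)^i(Y-6a)^j$ has degree less than $2T$ and length at most $(12n)^{2T}$. By Lemma~\ref{moments}, its image under $\Lambda$ has degree at most $T$ and length at most $(12n)^{2T}(12T)^{2T}\leq(12n)^{4n}\leq e^{12n^2}$.
\end{proof}

At the point $\omega$, the matrix is a sum of matrices of rank at most one. Put
$$\varphi_{a,i}(m):=(-1)^aq^{a(a+1)/2+am}(6m+3+6a)^i.$$

\begin{lem}\label{expansion}
For all $(a,i)$ and $(b,j)$, we have
\begin{equation}\label{rankone}
M_{a,i;b,j}(\omega)=\frac{1}{6(q)_\infty^3}\sum_{m\in\Z}(-1)^mq^{m(m+1)/2}\,\varphi_{a,i}(m)\,\varphi_{b,j}(m).
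\end{equation}
\end{lem}

\begin{proof}
The left-hand side is $q^{-ab}S\bigl((Y-6b)^i(Y-6a)^j\bigr)$. Replace $m$ by $m+a+b$ in \eqref{S}. The polynomial factor becomes $(6m+3+6a)^i(6m+3+6b)^j$, the sign becomes $(-1)^{m+a+b}$, and the total exponent of $q$ is
$$\frac{(m+a+b)(m+a+b+1)}{2}-ab=\frac{m(m+1)}2+\frac{a(a+1)}2+am+\frac{b(b+1)}2+bm.\qedhere$$
\end{proof}

\section{Arithmetical investigations}

We first show that the minors of order $N$ of $M(X)$ have no common zero.

\begin{lem}\label{rank}
For every $x\in\C^3$, the matrix $M(x)$ has rank $N$.
\end{lem}

\begin{proof}
Suppose that a non-zero vector $(y_{b,j})$ lies in the kernel of $M(x)$, and put
$$G(z,Y):=\sum_{b,j}y_{b,j}z^bY^j,\qquad s(u):=\sum_{k\geq0}U_k(x)\frac{u^k}{k!}\in\C[[u]].$$
Note that $s(u)=u+O(u^3)$. For $F=\sum_jF_j(z)Y^j\in\C[z,Y]$, define the formal power series
$$[F](u):=\sum_jF_j(e^{-6u})\,s^{(j)}(u).$$
Let $\tau$ be the automorphism of $\C(z)[Y]$ given by $(\tau F)(z,Y)=F(z/q,Y-6)$.

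Applying $\Lambda$ coefficientwise to $e^{(Y-6b)u}(Y-6a)^j$, we obtain from \eqref{M}
$$\sum_{i=0}^TM_{a,i;b,j}(x)\frac{u^i}{i!}=q^{-ab}e^{-6bu}\Bigl(\frac{d}{du}-6a\Bigr)^js(u)+O(u^{T+1}).$$
Our assumption thus means that
\begin{equation}\label{vanish}
[\tau^aG](u)=O(u^{T+1})\qquad(0\leq a<2n).
\end{equation}

Let $\mathcal V$ be the $\C(z)$-vector space spanned by all the $\tau^aG$, $a\geq0$. Its elements have degree less than $T$ in $Y$, so its dimension $\rho$ satisfies $1\leq\rho\leq T$. As soon as some $\tau^aG$ lies in the span of its predecessors, so do all the following ones. Hence $G,\tau G,\dots,\tau^{\rho-1}G$ is a basis of $\mathcal V$.

We claim that $1\in\mathcal V$. Let $F$ be the monic element of $\mathcal V$ of least degree $l$ in $Y$, which is unique. Then $\tau F$ is also a monic element of $\mathcal V$ of degree $l$, so $\tau F=F$. If $l\geq1$, the coefficient $g(z)$ of $Y^{l-1}$ in $F$ satisfies $g(z/q)-6l=g(z)$. This is impossible, because the Laurent expansions of $g(z/q)$ and $g(z)$ at $0$ have the same constant term. So $l=0$, as claimed.

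The matrix of the coefficients of $G,\dots,\tau^{\rho-1}G$, as polynomials in $Y$, has a non-zero minor $W(z)$ of order $\rho$. It is a polynomial of degree at most $\rho(n-1)<nT$. By Cramer's rule, there are $W_0,\dots,W_{\rho-1}\in\C[z]$ such that
$$W(z)=\sum_{\nu=0}^{\rho-1}W_\nu(z)\,\tau^\nu G.$$
Apply $\tau^a$ with $0\leq a<n$. Since $a+\nu<2n$, we deduce from \eqref{vanish} that
$$W(q^{-a}e^{-6u})\,s(u)=\sum_{\nu=0}^{\rho-1}W_\nu(q^{-a}e^{-6u})\,[\tau^{a+\nu}G](u)=O(u^{T+1}).$$
As $s$ has a simple zero, $W$ vanishes to order at least $T$ at each of the $n$ distinct points $q^{-a}$. This contradicts $\deg W<nT$.
\end{proof}

\begin{lem}\label{lower}
Let $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ have coordinates in a number field of degree at most $d$, with $h(\alpha_i)\leq h$. If $n^2\geq Th$, then $M(\alpha)$ has a minor $\mathcal D$ of order $N$ such that
$$\log|\mathcal D|\geq-c_1dNn^2,\qquad\mbox{where}\quad c_1=(16+2h(q))\,[\Q(q):\Q].$$
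\end{lem}

\begin{proof}
By Lemma~\ref{rank}, some minor $\mathcal D$ of order $N$ is non-zero. By Lemma~\ref{size}, it is the value at $(1/q,\alpha)$ of an integer polynomial of degree at most $2n^2N$ in the first variable and at most $TN$ in each of the other three. The length of this polynomial is at most $N!\,e^{12n^2N}\leq e^{13n^2N}$. Now \eqref{liouville} gives
$$\log|\mathcal D|\geq-d\,[\Q(q):\Q]\,N\bigl(13n^2+2n^2h(q)+3Th\bigr),$$
and we conclude with $Th\leq n^2$.
\end{proof}

\section{Asymptotic estimates}

We now bound the tail of \eqref{rankone}, then the minors of $M(\alpha)$ for $\alpha$ near $\omega$. The two parts of Theorem~\ref{main} will follow.

\subsection{Evaluation of the minors near $\omega$}

\begin{lem}\label{tail}
There is $T_0$ such that, for $T\geq T_0$, the terms with $|m|\geq N/4$ contribute at most $e^{-\la N^2/200}$ in modulus to the right-hand side of \eqref{rankone}.
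\end{lem}

\begin{proof}
Take $T\geq56$ and $|m|\geq N/4$, so that $|m|\geq14n$. The exponent of $q$ in the term of index $m$ is at least
$$\frac{m^2}{2}-\frac{|m|}{2}-3n|m|\geq\frac{m^2}{4}.$$
Both $|6m+3+6a|$ and $|6m+3+6b|$ are at most $6|m|+12n\leq7|m|$. Moreover $T^2\leq N\leq4|m|$. Hence the polynomial factor is at most
$$(7|m|)^{2T}\leq\exp\bigl(4\sqrt{|m|}\log(7|m|)\bigr)\leq e^{\la m^2/8},$$
provided that $T$, and with it $|m|$, is large in terms of $q$. The total contribution is then at most
$$\frac{1}{3|(q)_\infty|^3}\sum_{m\geq N/4}e^{-\la m^2/8}\leq\frac{e^{-\la N^2/128}}{3|(q)_\infty|^3(1-e^{-\la/8})},$$
which is at most $e^{-\la N^2/200}$ for large $T$.
\end{proof}

\begin{lem}\label{upper}
There are $T_1$ and $c_3$ with the following property. If $T\geq T_1$ and $\alpha\in\C^3$ satisfies $\|\alpha-\omega\|\leq e^{-\la N^2/100}$, then every minor $\mathcal D$ of $M(\alpha)$ of order $N$ satisfies
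$$|\mathcal D|\leq\exp\left(Nn^2\Bigl(c_3-\frac{\la T^2}{400}\Bigr)\right).$$
\end{lem}

\begin{proof}
A monomial of degree at most $T$ has modulus at most $(1+\|\omega\|)^T$ at $\alpha$, and its values at $\alpha$ and $\omega$ differ by at most $T(1+\|\omega\|)^T\|\alpha-\omega\|$. Put $c_2=2\la+13+\log(1+\|\omega\|)$. By Lemma~\ref{size}, the entries of $M(\alpha)$ are bounded by $e^{c_2n^2}$, and those of $M(\alpha)-M(\omega)$ by $e^{c_2n^2}\|\alpha-\omega\|$.

Choose $T_1\geq T_0$ with $\la T_1^2\geq200c_2$. Let $M'$ be the matrix obtained by keeping only the terms with $|m|<N/4$ in \eqref{rankone}. There are fewer than $N/2$ such terms, so $M'$ has rank at most $N/2$. Write $M(\alpha)=M'+M''$. By Lemma~\ref{tail}, the entries of $M''$ are bounded by
$$e^{-\la N^2/200}+e^{c_2n^2-\la N^2/100}\leq2e^{-\la N^2/200}\leq1.$$
Consequently those of $M'$ are bounded by $2e^{c_2n^2}$.

By multilinearity, $\mathcal D$ is a sum of $2^N$ determinants, in which each column comes either from $M'$ or from $M''$. Those with more than $N/2$ columns from $M'$ vanish. Hence
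$$|\mathcal D|\leq2^NN!\,\bigl(2e^{c_2n^2}\bigr)^N\bigl(2e^{-\la N^2/200}\bigr)^{N/2}\leq\bigl(8Ne^{c_2n^2}\bigr)^Ne^{-\la N^3/400}.$$
Since $8N\leq e^{n^2}$ and $N^2=n^2T^2$, we may take $c_3=c_2+1$.
\end{proof}

\subsection{Lower bound for the distance to an algebraic point}

\begin{proof}[Proof of Theorem~\ref{main} i)]
Assume first that $\xi=\omega$. Let $T$ be the least positive multiple of $4$ such that $T\geq T_1$ and $\la T^2/400>c_3+c_1d$. Then $T\leq c_4\sqrt d$. Put
$$n=\left\lceil\sqrt{T\max(T,h)}\,\right\rceil,$$
so that $n\geq T$ and $Th\leq n^2\leq4T(T+h)$. The minor given by Lemma~\ref{lower} violates the conclusion of Lemma~\ref{upper}. Therefore
$$\log\|\alpha-\omega\|>-\frac{\la T^2n^2}{100}\geq-\frac{\la}{25}\,T^3(T+h),$$
which is \eqref{points} for $\omega$.

Now let $\xi$ be any transcendence basis of $\K_q$. For $i=1,2,3$, fix a non-zero $F_i\in\Z[X,Y]$ with $F_i(\xi,\omega_i)=0$. It has positive degree in $Y$, and its leading coefficient in $Y$ does not vanish at $\xi$. Let $l$ be the largest of these three degrees. We may assume that $\eps=\|\xi-\alpha\|$ is smaller than a suitable constant depending on $q$ and $\xi$. The leading coefficients are then bounded away from $0$ at $\alpha$, and $F_i(\alpha,\omega_i)=O(\eps)$. By \eqref{root}, there is an algebraic point $\beta$ with
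$$\|\omega-\beta\|=O(\eps^{1/l}),\qquad[\Q(\beta):\Q]\leq l^3d,\qquad h(\beta_i)=O(h+1).$$
The first case, applied to $\beta$, gives \eqref{points} for $\xi$.
\end{proof}

\subsection{Lower bound for two coprime polynomials}

\begin{proof}[Proof of Theorem~\ref{main} ii)]
Put
$$m=KD^{21},\qquad\ell=\sqrt m\,\log H,$$
where $K$ is an integer that is sufficiently large in terms of $q$ and $\xi$. The implied constants below depend on $q$ and $\xi$, but not on $K$. Since $m^2\ell\leq K^{5/2}D^{53}\log H$, it is enough to derive a contradiction from
\begin{equation}\label{small}
\max\bigl(|A(\xi)|,|B(\xi)|\bigr)\leq e^{-m^2\ell}.
\end{equation}
Under this assumption neither $A$ nor $B$ is constant.

\smallskip
\emph{Elimination.} Choose integers $e_1,e_2\in[0,D]$ such that the homogeneous part of highest degree of $A$ does not vanish at $(e_1,e_2,1)$. Replace $X_1$ and $X_2$ by $X_1+e_1X_3$ and $X_2+e_2X_3$. The leading coefficient of $A$ in $X_3$ is now a non-zero integer. Let $C\in\Z[X_1,X_2]$ be the resultant of $A$ and $B$ with respect to $X_3$, or $C=B$ if $B$ does not involve $X_3$. As $A$ and $B$ are coprime, $C\neq0$. The Sylvester matrix gives an identity
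\begin{equation}\label{bezout}
C=UA+VB,
\end{equation}
where $C$, $U$, $V$ are integer polynomials of degree at most $2D^2$. Next replace $X_1$ by $X_1+e_3X_2$ in all five polynomials, where the integer $e_3\in[0,2D^2]$ is chosen so that the leading coefficient of $C$ in $X_2$ becomes a non-zero integer. This does not affect the leading coefficient of $A$ in $X_3$.

We keep the same letters for the transformed polynomials. The total substitution is $X\mapsto gX$, where $g$ and $g^{-1}$ have integer entries of size $O(D^3)$, and \eqref{small} now holds at $\xi'=g^{-1}\xi$. The lengths of $A$ and $B$ are at most $(D+1)^{D+3}H$ after the first substitution. The Sylvester matrix has order at most $2D$, and the second substitution multiplies lengths by at most $(2D^2+1)^{2D^2}$. So all five polynomials have length $e^{O(D^3\log H)}$, and $D^3\log H\leq\ell$. It follows that they and their first partial derivatives are bounded by $e^{O(\ell)}$ on the set $\|x-\xi'\|\leq1$.

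\smallskip
\emph{Construction of an algebraic point.} Apply Proposition~\ref{diaz} to $\xi_1'$ with $\mathcal L=m\ell$. We obtain an algebraic number $\gamma_1$ of degree $\delta\leq m$ with $\delta h(\gamma_1)\leq m\ell$ and
$$|\xi_1'-\gamma_1|\leq e^{-E},\qquad\mbox{where}\quad E=0.006\,m\delta h_1,\quad h_1=h(\gamma_1)+\ell.$$
Note that $0.006\,m\ell\leq E\leq m^2\ell$. From \eqref{small} and \eqref{bezout} we get
$$|C(\gamma_1,\xi_2')|\leq e^{-E+O(\ell)}\leq e^{-E/2}.$$
In particular $C$ is not constant. By \eqref{root}, the polynomial $C(\gamma_1,Y)$ has a root $\gamma_2$ with
$$|\xi_2'-\gamma_2|\leq e^{-E/(4D^2)},\qquad h(\gamma_2)=O(D^2h_1).$$
In the same way,
$$|A(\gamma_1,\gamma_2,\xi_3')|\leq e^{-E/(4D^2)+O(\ell)}\leq e^{-E/(8D^2)},$$
so that $A(\gamma_1,\gamma_2,Y)$ has a root $\gamma_3$ with
$$|\xi_3'-\gamma_3|\leq e^{-E/(8D^3)},\qquad h(\gamma_3)=O(D^3h_1).$$

\smallskip
\emph{Conclusion.} The point $\alpha=g\gamma$ is defined over a field of degree at most $d=2D^3\delta$. Its coordinates have height $O(D^3h_1)$, and $\|\xi-\alpha\|\leq e^{-E/(16D^3)}$. Since $h_1\geq\sqrt m\geq\sqrt\delta$, we also have $\sqrt d=O(D^3h_1)$. Part i) now yields
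$$\frac{m\delta h_1}{D^3}=O\bigl((D^3\delta)^{3/2}D^3h_1\bigr),$$
that is, $m=O(D^{21/2}\sqrt\delta)$. As $\delta\leq m$, this gives $m=O(D^{21})$, which is false for large $K$.
\end{proof}

\section{Concluding remarks}

\subsection{Link with quasimodular forms}

We recall some standard facts. The quasimodular forms on a group $\Gamma_1(N)$ generate an algebra graded by the weight. It is the polynomial ring in $P$ over the algebra of modular forms \cite{KZ}, and the latter is integral over $\C[Q,R]$. If $F(z)$ is quasimodular and $\zeta$ is a root of unity, then $F(\zeta z)$ is quasimodular of the same weight, for a suitable level. An algebraic relation between power series with algebraic coefficients can be chosen with algebraic coefficients, by linear algebra. So every quasimodular form with algebraic coefficients belongs to the ring $\mathcal M$ of holomorphic functions on the unit disc that are algebraic over $\Q(P,Q,R)$.

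\begin{lem}\label{values}
Let $q$ be algebraic with $0<|q|<1$. If $f,g\in\mathcal M$ are algebraically independent, then $f(q)$ and $g(q)$ are two members of a transcendence basis of $\K_q$.
\end{lem}

\begin{proof}
A non-zero $\phi\in\mathcal M$ satisfies an equation $\sum_kA_k(P,Q,R)\phi^k=0$ with $A_k\in\Z[X]$ and $A_0\neq0$. By Nesterenko's theorem, $A_0(\omega)\neq0$. Hence $\phi(q)$ is a non-zero element of $\K_q$. Applying this to $\phi=W(f,g)$, for every non-zero integer polynomial $W$, shows that $f(q)$ and $g(q)$ are algebraically independent elements of $\K_q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{pairs}]
By Lemma~\ref{values}, we may take $\xi_1=f(q)$ and $\xi_2=g(q)$ in Theorem~\ref{main}. We may assume that both differences are at most $1$. Then $A=mX_1-a$ and $B=mX_2-b$ have height $O(m)$, and \eqref{curves} with $D=1$ gives the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{notU}]
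The forms $f(z)=F(\zeta z)$ and $g(z)=F(\bar\zeta z)$ have algebraic coefficients and the same positive weight. If they were algebraically dependent, the grading would provide a homogeneous relation between them, and $f/g$ would be constant. Comparing two consecutive non-zero coefficients would then give $\zeta^2=1$, which is excluded.

By Lemma~\ref{values} at the point $r$, the field $\K_r$ has a transcendence basis with $\xi_1=f(r)=F(q)$ and $\xi_2=g(r)=\overline{F(q)}$. The polynomials $A=W(X_1)$ and $B=W(X_2)$ have no non-constant common factor, and $|A(\xi)|=|B(\xi)|=|W(F(q))|$. We conclude by \eqref{curves}.
\end{proof}

\subsection{Some special values}

Corollary~\ref{notU} applies to $E_{2k}$ for every $k\geq1$, to $\Delta(z)=z(z)_\infty^{24}$ and to $\theta^2$. Algebraically dependent transcendental numbers lie in the same Mahler class \cite[Chapter~3]{Bg}, so $(q)_\infty$ and $\theta(q)$ are covered as well. For instance, with $q=2i/3$, none of
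$$\sum_{n\geq0}q^{n^2},\qquad\prod_{n\geq1}(1-q^n),\qquad\sum_{n\geq1}\frac{n^{2k-1}q^n}{1-q^n}\quad(k\geq1)$$
is a $U$-number.

\subsection{A conjecture on single values}

The problem raised in the introduction is not solved here in full. Theorem~\ref{main} needs two polynomials, so it does not decide whether a single real value such as $R(2/3)$ is a Liouville number. Corollary~\ref{notU} does not extend to $J$ either, since $J(\zeta r)$ and $J(\bar\zeta r)$ are related by a modular equation. We expect that one polynomial is enough.

\begin{conj}
Let $q$ be algebraic with $0<|q|<1$, and let $D\geq1$. There is $w>0$ such that $|A(P(q),Q(q),R(q))|\geq H^{-w}$ for every non-zero $A\in\Z[X]$ of degree at most $D$ and height at most $H\geq3$. In particular, $\K_q$ contains no $U$-number.
\end{conj}

Heuristically, the box principle suggests that a point of a surface can be approximated to within $\exp(-c'd^{3/2}h)$ by algebraic points of that surface of degree $d$ and height $h$. This is the same order as in \eqref{points}. A proof of the conjecture along our lines would therefore require replacing $d^{3/2}$ in \eqref{points} by $o(d^{3/2})$, at least for $h$ large in terms of $d$.

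\end{document}
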